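\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bz{{\mathbf z}}
\def\bv{{\mathbf v}}
\def\tr{{\rm tr}\,}

\begin{document}

\title{Initial conditions for dipole evolution to all orders
in the non-Gaussian couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the semi-classical dipole scattering amplitude $N(r)$ to all
orders in the non-Gaussian operators of the action for the valence
charges, and for all dipole sizes. The action must be gauge invariant
and local in the transverse plane, but it may couple different
longitudinal positions arbitrarily. At fixed two-point function, all
such operators enter through a single probability distribution on the
real line. At short distances they only rescale the infrared cutoff of
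the McLerran-Venugopalan (MV) model, by a factor that does not depend on
$A$ for independent nucleons. For a particular target profile we obtain
$N$ in closed form at every impact parameter, and we prove that the MV
model has the largest effective anomalous dimension at every $r$ below
the target diameter. The quartic action of Dumitru and Petreska gives
exactly the MV amplitude for any positive coupling. The $r^2\log^3r$
term reported for it is absent.
\end{abstract}

\maketitle

We calculate here the amplitude $N(r)$ for a dipole to scatter off a
classical color source, expanding neither the Wilson lines nor the
non-Gaussian part of the action. The result covers the saturation region
as well as small dipoles. It lets us test whether non-Gaussian charge
fluctuations can explain the initial conditions used in fits of
small-$x$ evolution, and it fixes the $A$-dependence of their effect.

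In the McLerran-Venugopalan (MV) model~\cite{MV} the valence charge
density $\rho^a(x^-,\bx)$ is Gaussian. It generates the Wilson lines
\be
V(\bx)={\cal P}\exp\Big\{-ig^2\int dx^-\int d^2\bz\;
G(\bx-\bz)\,\rho^a(x^-,\bz)\,t^a\Big\}~,
\ee
where $G$ is the static transverse propagator. We take $t^a$ in any
irreducible representation of SU($N_c$), with dimension $d_R$ and
Casimir $C_R$, and write
\be
D(\bx,\by)=\frac{1}{d_R}\langle\tr V(\bx)V^\dagger(\by)\rangle
=e^{-\Omega}~,\qquad N=1-D~,\qquad r=|\bx-\by|~.
\ee
The two-point function defines the saturation scale:
\be \label{eq:2pt}
\langle\rho^a(x^-,\bx)\rho^b(y^-,\by)\rangle=\delta^{ab}\,
\tilde\mu^2(x^-)\,T(\bx)\,\delta(x^--y^-)\,\delta(\bx-\by)~,\qquad
Q_s^2=\frac{g^4C_R}{2\pi}\int dx^-\tilde\mu^2~.
\ee
We consider two infrared regulators, a homogeneous screened target and a
finite unscreened one:
\begin{align}
T&=1~, & G(\bz)&=-\frac{1}{2\pi}K_0(\Lambda|\bz|)~; \label{eq:regI}\\
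T&=(1+\Lambda^2\bz^2)^{-2}~, & G(\bz)&=\frac{1}{2\pi}\log\Lambda|\bz|~.
\label{eq:regII}
\end{align}
A function of $r$ alone will refer to a centered dipole, $\by=-\bx$. For
$r\Lambda\ll1$ the Gaussian action gives
$\Omega_{\rm MV}=\frac14Q_s^2r^2\,[\log(1/r\Lambda)+c]$, with a constant
$c$ that depends on the regulator.

For a finite number of sources the action also contains higher Casimir
operators~\cite{JV,DJP}. Dumitru and Petreska~\cite{DP} studied
\be \label{eq:S4}
S[\rho]=\int d^2\bv\left\{\int dv^-\frac{\rho^a\rho^a}{2\mu^2(v^-)}
+\frac{1}{\kappa_4}\Big[\int dv^-\rho^a\rho^a\Big]^2\right\}~.
\ee
At first order in $1/\kappa_4$, and for $rQ_s<1$, they reported
\be \label{eq:DP}
N(r)=\frac{Q_s^2r^2}{4}\log\frac{1}{r\Lambda}
-\beta\,Q_s^2r^2\log^3\frac{1}{r\Lambda}~,\qquad
\beta=\frac{C_F^2\,g^8}{6\pi^3Q_s^2\kappa_4}\Big[\int dv^-\mu^4\Big]^2~,
\ee
with $\beta\sim A^{-2/3}$. They proposed that the second term is the
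origin of the anomalous dimension in the proton fit of Albacete {\it et
al.} (AAMQS)~\cite{AAMQS}.

Giannini and Nara~\cite{GN} later computed two- and four-point functions
of $\rho$ non-perturbatively for a two-dimensional quartic action. The
closest work to ours is that of Penttala~\cite{Penttala}. He obtained the
dipole in exponentiated form, as well as higher correlators, for weights
that depend only on $\rho^a\rho^a$ and are independent at different
$x^-$ and $\bx$. He also found that stable laws of infinite variance
change the small-$r$ behavior to a lower power. That class contains
neither the action~(\ref{eq:S4}), which couples different $x^-$, nor the
cubic operator $d^{abc}\rho^a\rho^b\rho^c$.

We remove both restrictions. On a lattice of transverse cells and
longitudinal slices, we assume only that
\begin{itemize}
\item[(a)] the weight is a probability distribution, and different
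transverse cells are independent and identically distributed;
\item[(b)] it is invariant under color rotations that depend on the cell
and on $x^-$;
\item[(c)] the two-point function~(\ref{eq:2pt}) is held fixed, with an
integrable function $\tilde\mu^2(x^-)$.
\end{itemize}
The couplings may depend on the lattice spacings in any way. All
derivations are given in the appendix. In the continuum limit the result is
\be \label{eq:main}
\Omega(\bx,\by)=\frac{Q_s^2}{8\pi}\int d^2\bz\;T(\bz)\int P(d\nu)\,
\frac{1+2i\nu u-e^{2i\nu u}}{\nu^2}~,\qquad
u=2\pi\,[G(\by-\bz)-G(\bx-\bz)]~,
\ee
with a lattice error that vanishes uniformly in the action. The
probability distribution $P$ is determined by a single transverse cell.
In each slice of the cell, pick at random one eigenvalue of the charge
matrix $q^at^a$, and let $\nu$ be $\alpha_s=g^2/4\pi$ times the sum of
these eigenvalues. Then $P$ is the distribution of $\nu$, weighted by
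$\nu^2$. The MV model has $P=\delta(\nu)$. For weights in the class of
ref.~\cite{Penttala}, eq.~(\ref{eq:main}) is another form of the result
found there. For a fundamental dipole every even $P$ occurs, so
(\ref{eq:main}) describes precisely which functions $N(r)$ are possible.

For the profile~(\ref{eq:regII}), whose SO(3) symmetry was used for
small-$x$ evolution in ref.~\cite{Gubser}, the transverse integral can
be done for all $\bx$ and $\by$:
\be \label{eq:closed}
\Omega=\frac{Q_s^2}{8\Lambda^2}\int\frac{P(d\nu)}{\nu^2}
\left[1+i\nu w-e^{i\nu w}\,\frac{\pi\nu}{\sinh\pi\nu}\;
{}_2F_1(i\nu,-i\nu;1;1-\delta^2)\right]~,
\ee
\be
\delta^2=\frac{\Lambda^2r^2}{(1+\Lambda^2\bx^2)(1+\Lambda^2\by^2)}~,\qquad
w=\log\frac{1+\Lambda^2\by^2}{1+\Lambda^2\bx^2}~.
\ee
The imaginary part of $D$ is the odderon, to all orders.

For either regulator and all dipoles we find
\be \label{eq:bounds}
0\le\Omega_{\rm MV}-{\rm Re}\,\Omega\le\frac{Q_s^2r^2}{4}\,\bar f~,\qquad
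\bar f=\int P(d\nu)\,f(\nu)~,\qquad
f(\nu)=\sum_{m=1}^\infty\frac{\nu^2}{m(m^2+\nu^2)}~.
\ee
If $\bar f$ is finite, the upper bound becomes an equality as
$r\Lambda\to0$:
\be \label{eq:short}
N(r)=1-\exp\left\{-\frac{Q_s^2r^2}{4}\Big[\log\frac{1}{r\Lambda}+c-\bar f
+o(1)\Big]\right\}~.
\ee
The remainder does not depend on $Q_s$, so this holds for any $rQ_s$.
Here $f$ is the Bethe-Maximon function~\cite{BM}, which gives the Coulomb
correction to the screening angle in abelian multiple
scattering~\cite{Moliere}. Thus the entire series of non-Gaussian
operators replaces $\Lambda$ by $\Lambda e^{\bar f}\ge\Lambda$. It
generates no higher logarithms. It also leaves unchanged the coefficient
of $r^2\log r$, which is responsible for the $1/k_\perp^4$
bremsstrahlung tail.

For the action~(\ref{eq:S4}) with $N_c\ge3$ we obtain, for {\em every}
$\kappa_4>0$ and every $r$,
\be \label{eq:trivial}
N(r)=N_{\rm MV}(r)
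\ee
once the two-point functions are matched. The appendix also shows that
the $\log^3$ in eq.~(\ref{eq:DP}) is due to the evaluation of one
integral, which is in fact finite.

Nontrivial $P$ arise when the charge is concentrated in rare cells. As an
example, take dilute classical SU(3) quarks, with eigenvalues
$(\frac23,-\frac13,-\frac13)$ in the fundamental representation. They give
$\bar f=\frac23f(\frac23\alpha_s)+\frac13f(\frac13\alpha_s)
\le\zeta(3)\alpha_s^2/3$. Longitudinal correlations matter as well. Rare
cells filled with Gaussian white noise along all of $x^-$ give
$P\propto\nu^2e^{-\nu^2/2\nu_0^2}\,d\nu$ with some width $\nu_0$.
Independent slices with the same single-slice distribution would give the
MV model.

We now turn to the AAMQS fit,
$\Omega_{\rm AAMQS}=\frac14(r^2Q_s^2)^\gamma\log(e+1/r\Lambda)$ with
$\gamma=1.119$. Giraud and Peschanski~\cite{GP} showed that its
$r\to0$ behavior violates Fourier positivity. This leaves open whether a
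non-Gaussian action could imitate it over a finite range, which was the
proposal of ref.~\cite{DP}. Define
$\gamma_{\rm eff}(r)=\partial\log\Omega/\partial\log r^2$. For the
profile~(\ref{eq:regII}), every $P$ and every $0<r<2/\Lambda$, we prove
\be \label{eq:slope}
\gamma_{\rm eff}(r)\;\le\;\gamma_{\rm eff}^{\rm MV}(r)\;<\;
\gamma_{\rm eff}^{\rm AAMQS}(r)~.
\ee
The first inequality is strict unless $P=\delta(\nu)$. At the same
$\Lambda$, non-Gaussian operators therefore move the slope away from the
fit at each of these dipole sizes, however $Q_s$ is chosen. A larger
slope can be obtained by lowering the effective cutoff, as in the fits
of ref.~\cite{LM}, but that is a change of the two-point function of the
field.

For a nucleus of independent nucleons stacked along $x^-$, the variables
$\nu$ of the nucleons add. Their contributions to $\Omega$ then add too,
as in Glauber theory and in ref.~\cite{Penttala}. Hence
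$Q_s^2\sim A^{1/3}$, while $P$ and $\bar f$ do not depend on $A$. At
fixed $r$ the relative correction to $\Omega$ is the same for a nucleus
as for a proton, instead of falling like $A^{-2/3}$. At $r\sim1/Q_s$ it
decreases only as $\bar f/\log(Q_s/\Lambda)$.

These results concern classical sources. They do not cover
correlations between different transverse cells, apart from the
screening in~(\ref{eq:regI}). We have proved~(\ref{eq:slope}) only for
the profile~(\ref{eq:regII}). Equations~(\ref{eq:main}),
(\ref{eq:bounds}), (\ref{eq:short}) and~(\ref{eq:trivial}) hold for both
regulators.

\section{Appendix}

We divide $x^-$ into slices $j=1,\dots,n$, and the transverse plane into
cells $k$ with $\int_kd^2\bz\,T=\sigma$. For $T=1$ we work in a finite
box; none of the bounds below depends on its size. Let $q^a_{kj}$ be the
charge in cell $k$ and slice $j$, spread over the cell with density
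$T/\sigma$, and let $q_{kj}=q^a_{kj}t^a$. A bar on $G$ or $u$ denotes the
$T$-weighted cell average, and $\|u\|_T^2=\int d^2\bz\,Tu^2$. By Jensen's
inequality, $\sigma\sum_k|\bar u_k|^p\le\int d^2\bz\,T|u|^p$ for
$p\ge1$, and likewise for $G$.

With $d_A=N_c^2-1$, condition (c) reads
\be \label{eq:latt2pt}
\langle q^a_{kj}q^a_{kj}\rangle=d_A\,\epsilon_j\,\sigma\int dx^-\tilde\mu^2~,
\qquad\sum_j\epsilon_j=1~,\qquad\epsilon\equiv\sum_j\epsilon_j^2~.
\ee
For equal slices $\epsilon=1/n$. In the continuum limit
$\epsilon\to0$, and the cells shrink so that $\sigma\to0$ and
$\|u-\bar u\|_T\to0$. The order of these limits will not matter. We shall
use
\be \label{eq:norms}
\frac{1}{d_R}\tr q^2=\frac{C_R}{d_A}\,q^aq^a~,\qquad
\|q\|^2\le C_R\,q^aq^a~,
\ee
where $\|q\|$ is the operator norm. The inequality follows by taking
$q^a$ along one axis of an orthonormal basis, since each term of
$t^at^a=C_R$ is non-negative.

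\subsection{Dipole operator}

The lattice Wilson line is
\be
V(\bx)=V_1(\bx)\cdots V_n(\bx)~,\qquad
V_j(\bx)=\exp\Big\{-ig^2\sum_k\bar G_k(\bx)\,q_{kj}\Big\}~.
\ee
By (b) we may replace $q_{kj}$ by $U_{kj}q_{kj}U_{kj}^\dagger$, where the
$U_{kj}$ are independent and Haar distributed. We first perform the
average $\langle\cdot\rangle_U$ over these rotations at fixed $q$. Under
this average the slices are independent, whatever the action. The
innermost factor $\langle V_n(\bx)V_n^\dagger(\by)\rangle_U$ of the dipole
commutes with the group, so it is a multiple of the unit matrix by
Schur's lemma. Repeating the step for $j=n-1,\dots,1$ gives
\be \label{eq:schur}
D=\Big\langle\prod_j\Phi_j\Big\rangle~,\qquad
\Phi_j=\frac{1}{d_R}\langle\tr V_j(\bx)V_j^\dagger(\by)\rangle_U~,\qquad
|\Phi_j|\le1~.
\ee
The longitudinal correlations remain in the outer average. If cell $k$
were the only charged cell in slice $j$, the two exponents would commute
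and $\Phi_j$ would equal
\be
\chi_{kj}=\frac{1}{d_R}\tr\exp(2i\alpha_s\bar u_k\,q_{kj})~.
\ee

\subsection{Factorization over transverse cells}

We now compare $\Phi_j$ with $\prod_k\chi_{kj}$. Fix $j$ and the charges,
and suppress the index $j$. Define
\be
\ell_k=g^2\big(|\bar G_k(\bx)|+|\bar G_k(\by)|\big)\,\|q_k\|~,\qquad
b_k=\min(\ell_k^2/2,\,2)~.
\ee
For a set $B$ of cells, let $\Phi(B)$ be the value of $\Phi$ when all
charges outside $B$ are set to zero. For $k\notin B$ let
$\nabla_k\Phi(B)=\Phi(B\cup\{k\})-\Phi(B)$. Switching on the cells one at
a time, and telescoping twice, we obtain the identity
\be \label{eq:telescope}
\Phi=1+\sum_k(\chi_k-1)+\sum_{l<k}\nabla_l\nabla_k\Phi(\{1,\dots,l-1\})~.
\ee

To bound the last term, multiply $q_k$ by $\lambda\in[0,1]$. The first
derivative in $\lambda$ at $\lambda=0$ is linear in $U_kq_kU_k^\dagger$,
which averages to zero. Taylor's formula therefore gives
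$\nabla_k=\int_0^1d\lambda\,(1-\lambda)\,\partial_\lambda^2$, and
similarly for $\nabla_l$. For Hermitian $H,H_1,\dots,H_p$, Duhamel's
formula shows that the derivative of $e^{iH}$ in the directions
$H_1,\dots,H_p$ has norm at most $\prod_i\|H_i\|$. By the Leibniz rule,
each derivative acting on $\Phi$ then costs at most a factor $\ell_k$ or
$\ell_l$. So the difference $\nabla_k$ costs at most $\ell_k^2/2$. It can
also be bounded by 2, as a difference of two terms. Choosing the better
bound for each of the two differences,
\be
|\nabla_l\nabla_k\Phi(B)|\le b_l\,b_k~.
\ee

The product $\prod_k\chi_k$ obeys~(\ref{eq:telescope}) with the same first
two terms. Its double differences are at most
$|1-\chi_l|\,|1-\chi_k|\le b_lb_k$, because $\tr q_k=0$. Hence
\be
\Big|\Phi_j-\prod_k\chi_{kj}\Big|\le2\sum_{l<k}b_{lj}\,b_{kj}~.
\ee
Only pairs of {\em different} cells appear, and these are independent by
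(a). We insert this into~(\ref{eq:schur}), using that
$|\prod_jA_j-\prod_jB_j|\le\sum_j|A_j-B_j|$ for numbers of modulus at most
one. The average of $\prod_j\prod_k\chi_{kj}$ factorizes over $k$, so
\be \label{eq:fact}
\Big|D-\prod_ks(\bar u_k)\Big|\le\sum_j\Big(\sum_k\langle b_{kj}\rangle\Big)^2~,
\qquad
s(u)=\Big\langle\prod_j\frac{1}{d_R}\tr e^{2i\alpha_su\,q_{kj}}\Big\rangle~.
\ee
No moment of the charges was needed so far, so~(\ref{eq:fact}) also
applies to stable laws. With~(\ref{eq:latt2pt}) and~(\ref{eq:norms}) the
right-hand side is at most $K^2\epsilon/4$, where
\be
K=2\pi d_A\,Q_s^2\int d^2\bz\;T(\bz)\,
\big(|G(\bx-\bz)|+|G(\by-\bz)|\big)^2<\infty~.
\ee

\subsection{Complete expectation value of the dipole operator}

Each normalized trace in $s(u)$ is an average over the eigenvalues of
$q_{kj}$. Therefore $s(u)=\langle e^{2i\nu u}\rangle$, with $\nu$ as
defined in the main text. At fixed charges the chosen eigenvalues are
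independent and have zero mean. Equations~(\ref{eq:latt2pt})
and~(\ref{eq:norms}) then give
\be \label{eq:var}
\langle\nu\rangle=0~,\qquad\langle\nu^2\rangle=\frac{Q_s^2\sigma}{8\pi}~.
\ee
With $P(d\nu)=\nu^2\,{\rm Prob}(d\nu)/\langle\nu^2\rangle$ we have, exactly,
\be
1-s(u)=\sigma\,\Psi(u)~,\qquad
\Psi(u)=\frac{Q_s^2}{8\pi}\int P(d\nu)\,\frac{1+2i\nu u-e^{2i\nu u}}{\nu^2}~.
\ee
This is Kolmogorov's canonical form from the theory of sums of
independent variables~\cite{GK}. For every $P$,
\be
{\rm Re}\,\Psi\ge0~,\qquad|\Psi(u)|\le\frac{Q_s^2u^2}{4\pi}~,\qquad
|\Psi'(u)|\le\frac{Q_s^2|u|}{2\pi}~.
\ee
Since $|s-e^{s-1}|\le|1-s|^2/2$ for $|s|\le1$, replacing each
$s(\bar u_k)$ by $e^{-\sigma\Psi(\bar u_k)}$ changes the product by at most
$(\sigma Q_s^4/32\pi^2)\int d^2\bz\,Tu^4$. We show below that this
integral is at most $3\pi\zeta(3)r^2$. The bound on $\Psi'$ and the
Cauchy-Schwarz inequality then allow us to replace $\bar u$ by $u$. With
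$\Omega=\int d^2\bz\,T\,\Psi(u)$ we arrive at
\be \label{eq:error}
|D-e^{-\Omega}|\le\frac{K^2\epsilon}{4}
+\frac{3\zeta(3)}{32\pi}\,Q_s^4r^2\sigma
+\frac{Q_s^2}{2\pi}\,\|u\|_T\,\|u-\bar u\|_T~.
\ee
The right-hand side depends only on the two-point function and the
lattice, and it vanishes in the continuum limit. This proves
eq.~(\ref{eq:main}).

The lattice distributions $P$ always converge along a subsequence if we
allow weight at $|\nu|=\infty$. After integration over $\bz$, the
integrand of~(\ref{eq:main}) is a continuous function of $\nu$ that
vanishes at infinity. Any weight that escapes therefore only lowers the
effective $Q_s$. We absorb it in $Q_s$ and take $P$ to be normalized.

Conversely, let $P$ be even and supported away from $\nu=0$. With
probability $(N_c/2)\,\langle\nu^2\rangle\,P(d\nu)/\nu^2$, give a cell one
charge of random orientation with fundamental eigenvalues
$(\nu,-\nu,0,\dots,0)/\alpha_s$. Place it in slice $j$ with probability
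$\epsilon_j$, and leave the cell empty otherwise. For small $\sigma$ this
defines a weight that obeys (a)--(c) and reproduces $P$. Any other even
$P$ is a limit of these. For a centered dipole, $\bz\to-\bz$ reverses the
sign of $u$, so $\Omega$ is real and only the even part of $P$ enters.

\subsection{Explicit evaluation at short distances}

Let $u_0=\log(|\bz-\by|/|\bz-\bx|)$ be the unscreened value of $u$. In
complex notation put $(z-y)/(z-x)=e^{u_0+i\theta}$. For a centered dipole,
\be \label{eq:bipolar}
d^2\bz=\frac{r^2}{4}\,\frac{du_0\,d\theta}{(\cosh u_0-\cos\theta)^2}~,\qquad
\bz^2=\frac{r^2}{4}\,\frac{\cosh u_0+\cos\theta}{\cosh u_0-\cos\theta}~.
\ee
The angular integral is
$\int_0^{2\pi}d\theta\,(A-B\cos\theta)^{-2}=2\pi A\,(A^2-B^2)^{-3/2}$. For
an even function $E$, and by translation for any dipole, it gives
\be \label{eq:master}
\int d^2\bz\,E(u_0)=\pi r^2\int_0^\infty du\,\frac{\cosh u}{\sinh^3u}\,E(u)
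=4\pi r^2\sum_{m=1}^\infty m^2\int_0^\infty du\,e^{-2mu}E(u)~.
\ee
In particular,
\be \label{eq:zeta3}
\int d^2\bz\;u_0^4=3\pi\zeta(3)\,r^2~.
\ee
For both regulators $T\le1$ and $|u|\le|u_0|$, because $xK_1(x)\le1$.
This gives the bound used in~(\ref{eq:error}).

The deviation from the MV model is
\be \label{eq:diff}
\Omega_{\rm MV}-{\rm Re}\,\Omega=\frac{Q_s^2}{8\pi}\int P(d\nu)
\int d^2\bz\;T\,E_\nu(u)~,\qquad
E_\nu(u)=2u^2-\frac{1-\cos2\nu u}{\nu^2}~.
\ee
The function $E_\nu$ is non-negative and increases with $|u|$, since
$E_\nu'=4u-2\sin(2\nu u)/\nu$. By~(\ref{eq:master}),
\be
\int d^2\bz\,E_\nu(u_0)=4\pi r^2\sum_{m=1}^\infty m^2
\left[\frac{1}{2m^3}-\frac{1}{2m(m^2+\nu^2)}\right]=2\pi r^2f(\nu)~.
\ee
Together with $T\le1$ and $|u|\le|u_0|$, this proves~(\ref{eq:bounds}). As
$r\Lambda\to0$ at fixed $\bz/r$ we have $T\to1$ and $u\to u_0$. Dominated
convergence in~(\ref{eq:diff}) then proves~(\ref{eq:short}).

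Even if $\bar f=\infty$, the ratio $\Omega/\Omega_{\rm MV}$ tends to one as
$r\to0$. Indeed, for each $\nu$ it lies between 0 and 1 and tends to one,
so its average over $P$ does too.

\subsection{Closed form for a finite target}

Let $\zeta_1,\zeta_2$ be independent standard complex Gaussian variables.
Then $z=\zeta_1/(\Lambda\zeta_2)$ has the density $\Lambda^2T/\pi$, with
$T$ from~(\ref{eq:regII}). The variables
$\xi_x=(\zeta_1-\Lambda x\zeta_2)/\sqrt{1+\Lambda^2\bx^2}$ and $\xi_y$ are
again standard complex Gaussians, and
$|\langle\xi_y\xi_x^*\rangle|^2=1-\delta^2$. In terms of $X=|\xi_x|^2$ and
$Y=|\xi_y|^2$,
\be
2u=w+\log(Y/X)~.
\ee
The joint density of $X$ and $Y$ is
$e^{-X-Y}\sum_{m\ge0}(1-\delta^2)^mL_m(X)L_m(Y)$, where $L_m$ are the
Laguerre polynomials~\cite{Kibble}. From
$\int_0^\infty dX\,e^{-X}X^{p}L_m(X)=\Gamma(1+p)\,(-p)_m/m!$ we get
\be
\langle e^{2i\nu u}\rangle=e^{i\nu w}\,|\Gamma(1+i\nu)|^2
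\sum_{m\ge0}\frac{(i\nu)_m(-i\nu)_m}{(m!)^2}\,(1-\delta^2)^m~,\qquad
\langle2u\rangle=w~.
\ee
Since $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$ and
$\int d^2\bz\,T=\pi/\Lambda^2$, this is eq.~(\ref{eq:closed}). Its
$\nu\to0$ limit is
\be \label{eq:MVclosed}
\Omega_{\rm MV}=\frac{Q_s^2}{8\Lambda^2}\Big[H(\delta)+\frac{w^2}{2}\Big]~,
\qquad H(\delta)=\frac{\pi^2}{6}-{\rm Li}_2(1-\delta^2)
=\int_0^{\delta^2}dt\;\frac{\log(1/t)}{1-t}~.
\ee
As a check, set $w=0$ and expand ${}_2F_1$ about unit argument with
eq.~15.3.11 of ref.~\cite{AS}. The square bracket in~(\ref{eq:closed})
becomes $\nu^2\delta^2\,[\log\delta^{-2}+1-2f(\nu)]$ at leading order in
$\delta$. This agrees with~(\ref{eq:short}), with $c=1/2$.

\subsection{Anomalous dimension}

For a centered dipole $\delta=r\Lambda/(1+r^2\Lambda^2/4)$, which increases
from 0 to 1 as $r$ goes from 0 to $2/\Lambda$. Integrating the
profile~(\ref{eq:regII}) over $\theta$ with~(\ref{eq:bipolar}) gives
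\be
\Omega=\frac{Q_s^2}{4\Lambda^2}\int P(d\nu)\int_0^\infty du\;p_\delta(u)\,
\frac{1-\cos2\nu u}{\nu^2}~,\qquad
p_\delta(u)=\frac{\delta^2\cosh u}{2\,(\sinh^2u+\delta^2)^{3/2}}~.
\ee
The integrand oscillates, but one integration by parts makes the relevant
factor monotonic. It yields
\be \label{eq:ratio}
\frac{\Omega}{\Omega_{\rm MV}}=\int P(d\nu)\,R_\nu~,\qquad
R_\nu=\frac{\int_0^\infty du\,M_\delta(u)\,\varphi(2|\nu|u)}
{\int_0^\infty du\,M_\delta(u)}~,
\ee
where
\be
\varphi(x)=\frac{6\,(x-\sin x)}{x^3}~,\qquad
M_\delta(u)=-u^3p_\delta'(u)=\frac{\delta^2u^3\sinh u\,
(2\sinh^2u+3-\delta^2)}{2\,(\sinh^2u+\delta^2)^{5/2}}>0~.
\ee

The function $\varphi$ is strictly decreasing for $x>0$. Its derivative
has the sign of $3\sin x/(2+\cos x)-x$, which vanishes at $x=0$ and has
the derivative $-(1-\cos x)^2/(2+\cos x)^2$. On the other hand,
\be
\frac{\partial\log M_\delta}{\partial\delta^2}=\frac{1}{\delta^2}
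-\frac{1}{2\sinh^2u+3-\delta^2}-\frac{5}{2\,(\sinh^2u+\delta^2)}
\ee
is strictly increasing in $u$. Now $\partial R_\nu/\partial\delta^2$ is the
covariance of these two functions with respect to the normalized weight
$M_\delta$. The covariance of a decreasing and an increasing function is
negative. So $R_\nu$ strictly decreases with $r$ for every $\nu\neq0$,
which proves the first inequality in~(\ref{eq:slope}). The argument
treats each $\nu$ separately. It therefore extends to non-normalizable
$P$, for example to the stable exponents $\Psi\propto|u|^\alpha$ with
$0<\alpha<2$.

For the second inequality put $L=\log\delta^{-2}$. From~(\ref{eq:MVclosed})
and $\partial\log\delta/\partial\log r=\sqrt{1-\delta^2}$,
\be
\gamma_{\rm eff}^{\rm MV}=\frac{\delta^2L}{\sqrt{1-\delta^2}\;H(\delta)}
\le\sqrt{\frac{L}{1+L}}~.
\ee
To get the bound we multiplied the two inequalities
$H\ge\delta^2L/(1-\delta^2)$ and $H\ge\delta^2(1+L)$. They hold because the
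integrand of $H$ is decreasing and exceeds $\log(1/t)$. Thus
$\gamma_{\rm eff}^{\rm MV}<1$ always, and $\gamma_{\rm eff}^{\rm MV}<0.95$
for $0.01\le r\Lambda<2$, where $L<9.22$.

For the fit,
\be
\gamma_{\rm eff}^{\rm AAMQS}=1.119-\frac{1}{2J}~,\qquad
J=(1+e\,r\Lambda)\log\Big(e+\frac{1}{r\Lambda}\Big)~.
\ee
For $r\Lambda\le0.01$ we have $J>\log100$, so
$\gamma_{\rm eff}^{\rm AAMQS}>1$. In terms of $p=1/(e\,r\Lambda)$, the
minimum of $J$ lies at $p=1+\log(1+p)$ and equals $1+p>3.1$. Hence
$\gamma_{\rm eff}^{\rm AAMQS}>0.95$ for all $r$. This completes the proof
of~(\ref{eq:slope}).

\subsection{The quartic term in the action}

In terms of $\tau_j=q^a_{kj}q^a_{kj}$ and the slice width $\Delta x^-$, one
cell contributes to the action~(\ref{eq:S4})
\be \label{eq:Scell}
S=\sum_j\frac{\tau_j}{2\mu_j^2\,\sigma\Delta x^-}
+\frac{\big(\sum_j\tau_j\big)^2}{\kappa_4\,\sigma^3(\Delta x^-)^2}~.
\ee
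For $\kappa_4>0$ this is a convex function of the $\tau_j$, for either
sign of the bare $\mu_j^2$. We use no other property of $S(\tau)$. The
argument thus also covers a quartic term with all four charges at the
same $x^-$, and any higher even operators that preserve convexity. It
does not cover the cubic operator, for which one has to use the general
result~(\ref{eq:main}).

The $\tau_j>0$ have the density $e^{-W}$, with
$W=S-(d_A/2-1)\sum_j\log\tau_j$ up to a constant. The Hessian obeys
$W''\ge(d_A/2-1)\,{\rm diag}(\tau_j^{-2})$. The Brascamp-Lieb
inequality~\cite{BL} states that
${\rm Var}\,F\le\langle\nabla F\cdot(W'')^{-1}\nabla F\rangle$ for a
probability density $e^{-W}$ with strictly convex $W$. Applying it to
$F=\tau_j$ and to $F=\sum_j\tau_j$, with $d_A\ge8$, we find
\be \label{eq:BL}
\langle\tau_j^2\rangle\le\frac{d_A-2}{d_A-4}\,\langle\tau_j\rangle^2~,\qquad
{\rm Var}\sum_j\tau_j\le\frac{2}{d_A-2}\sum_j\langle\tau_j^2\rangle~.
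\ee

Let $v_j=4\alpha_s^2u^2C_R\tau_j/d_A$ and $v=\sum_jv_j$, so that
$\langle v\rangle=Q_s^2\sigma u^2/2\pi$ and
$\langle v_j\rangle=\epsilon_j\langle v\rangle$. The weight is even in each
$q_{kj}$, so each trace in $s(u)$ may be replaced by its real part.
By~(\ref{eq:norms}), this real part is an average of cosines whose
arguments have mean square $v_j$ and squares of at most $d_Av_j$. Both the
real part and $e^{-v_j/2}$ therefore lie between $1-v_j/2$ and
$1-v_j/2+d_Av_j^2/24$. Also,
$|\langle e^{-v/2}\rangle-e^{-\langle v\rangle/2}|\le{\rm Var}(v)/8$.
With~(\ref{eq:BL}),
\be
\big|s(u)-e^{-\langle v\rangle/2}\big|
\le\Big[\frac{d_A}{24}+\frac{1}{4(d_A-2)}\Big]\frac{d_A-2}{d_A-4}\;
\epsilon\,\langle v\rangle^2\le\frac{d_A}{12}\,\epsilon\,\langle v\rangle^2~.
\ee
We sum over the cells and use~(\ref{eq:fact}) and~(\ref{eq:zeta3}):
\be \label{eq:quarticbound}
\Big|D-\exp\Big(-\frac{Q_s^2}{4\pi}\|\bar u\|_T^2\Big)\Big|
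\le\epsilon\left[\frac{K^2}{4}
+\frac{d_A\,\zeta(3)}{16\pi}\,Q_s^4r^2\sigma\right]~.
\ee
The exponential is the MV dipole on the same transverse lattice, and the
bound does not depend on $\kappa_4$. This proves~(\ref{eq:trivial}). It
also shows that the conclusion holds at a finite transverse cutoff, once
$x^-$ is continuous.

Finally, we compare with perturbation theory. Before its last integral is
evaluated, the $1/\kappa_4$ correction found in ref.~\cite{DP} is
\be
\delta D=-\frac{g^8C_F^2}{\kappa_4}\Big[\int dv^-\mu^4\Big]^2
\int d^2\bz\,\Big(\frac{u_0}{2\pi}\Big)^4~.
\ee
The integrand falls like $r^4/\bz^4$, so no infrared logarithm can occur.
Equation~(\ref{eq:zeta3}) gives
\be
\delta N=+\frac98\,\zeta(3)\,\beta\,Q_s^2r^2
\ee
in place of the second term of~(\ref{eq:DP}). The $\log^3$ in
ref.~\cite{DP} arises when the terms of the binomial expansion of $u_0^4$,
each of them infrared divergent, are cut off and approximated separately.

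The corrected term does not survive resummation either. Its sign is the
one forbidden by~(\ref{eq:bounds}). It represents a first-order decrease
of ${\rm Var}\sum_j\tau_j$, and this variance is already of relative order
$\epsilon$ in the Gaussian theory and cannot become negative. The relative
decrease is proportional to $\int dv^-\mu^4/(\kappa_4\,\sigma\Delta x^-)$.
This parameter diverges in the continuum limit at fixed $\beta$, so the
expansion fails there, whereas~(\ref{eq:quarticbound}) remains valid.

\end{document}
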